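\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.85cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}_f}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sc}{\mathscr{S}}
\newcommand{\ee}{\mathfrak{e}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cl}{cl}
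\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}

\title[Equivariant Chow groups of quadrics]{Modularity and infinite generation in equivariant Chow groups of quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the generating series of special cycles in Gehrmann's equivariant Chow groups are Siegel modular forms, in every signature and every codimension. We also give a negative answer to his question whether these groups have finite rank. For congruence subgroups of $\OO(r,1)$ the rank is finite in codimension less than $r/2$, and it can be infinite in codimension $r/2$.
\end{abstract}
\maketitle

\section{Introduction}

Kudla and Millson \cite{KM} proved that the special cycles attached to a rational quadratic space of signature $(r,s)$ have modular generating series in cohomology. For $s=2$ the cycles live on a Shimura variety, and modularity holds already in its Chow groups by work of Borcherds \cite{Bor}, Zhang \cite{Zha}, and Bruinier and Westerholt-Raum \cite{BR}. In most other signatures there is no algebraic variety. The theory of rigid meromorphic cocycles \cite{DV,DGL} replaces functions on the missing variety by group cohomology classes with values in functions on a quadric.

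Gehrmann \cite{Geh} used this principle to define Chow groups, and special classes in them, for every signature and every codimension $k$. For indefinite spaces he proved modularity in the two extreme cases $k=1$ and $k=r$, by showing that there the Chow group embeds in cohomology up to torsion. The cases $1<k<r$ were left open. He also asked whether the Chow groups always have finite rank \cite[Question 2]{Geh}. In this paper we prove modularity for all $k$, and we show that the rank can be infinite.

\subsection*{Results}

Let $(V,Q)$ be a quadratic space over $\Q$ of signature $(r,s)$ with $s\geq1$. Put $n=r+s$ and let $1\leq k\leq\min(r,n-2)$. A positive definite subspace $U\subset V$ of dimension $k$ determines a cycle $\Delta_U$ of codimension $k$ on the quadric $Q_V$ of isotropic lines, namely the quadric of $U^\perp$. Let $Z^k_{\mathrm{rq}}$ be the group generated by these cycles. Let
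\[
R^k=\bigoplus_Y\Q(Y)^\times,
\]
where $Y$ runs over the integral subvarieties of $Q_V$ of codimension $k-1$, and let $R^k_{\mathrm{rq}}$ consist of the elements with divisor in $Z^k_{\mathrm{rq}}$. For an arithmetic group $\Gamma\subset\OO(V)$ we set
\[
\CH^k(\Gamma):=\coker\Big(\dv:H^{ks}(\Gamma,R^k_{\mathrm{rq}})\to H^{ks}(\Gamma,Z^k_{\mathrm{rq}})\Big)\otimes\C .
\]
This is the complexification of the group $\CH^k(\Gamma\backslash Q_V)_{\mathrm{rq}}$ of \cite[\S3.2]{Geh}. Sending every $\Delta_U$ to $1$ gives the weight map $\CH^k(\Gamma)\to H^{ks}(\Gamma,\C)$.

Let $L\subset V$ be an even lattice and let $h\in(L^\#/L)^k$. Suppose that $\Gamma$ preserves $h+L^k$ and lies in the identity component of $\SO(V_\R)$. For positive definite $T\in\Sym_k(\Q)$, the tuples $x\in h+L^k$ with $Q(x)=T$ define a class $D(T,h)\in\CH^k(\Gamma)$, whose weight is the Kudla--Millson class.

\begin{theorem}\label{thm:mod}
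For every linear functional $\lambda$ on $\CH^k(\Gamma)$, the series
\[
\sum_{T>0}\lambda(D(T,h))\,q^T
\]
is the non-singular part of a holomorphic Siegel modular form of genus $k$ and weight $n/2$.
\end{theorem}

The proof only uses rational functions on the cycles $\Delta_W$. Hence the theorem also holds for the refined group $\CH^k(\Gamma\backslash Q_V)^+_{\mathrm{rq}}$, which \cite{Geh} attaches to anisotropic spaces.

\begin{theorem}\label{thm:dim}
Let $V$ have signature $(r,1)$.
\begin{enumerate}[label=(\alph*),font=\upshape]
\item If $k<r/2$, then $\CH^k(\Gamma)$ is finite dimensional for every congruence subgroup $\Gamma$.
\item If $k=r/2\geq7$, then there is a congruence subgroup $\Gamma$ such that $\CH^k(\Gamma')$ is infinite dimensional for every subgroup $\Gamma'\subset\Gamma$ of finite index.
\end{enumerate}
\end{theorem}

In case (b) the weight map has an infinite dimensional kernel. So the embedding in cohomology that is available for $k=1$ and $k=r$ does not exist in general.

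Both theorems are proved in an auxiliary group $A^k$, which maps to $\CH^k(\Gamma)$. Its generators are the connected special cycles of genus $k$, and its relations are the cohomological relations that hold inside a single special cycle of genus $k-1$. For Theorem \ref{thm:mod} we follow Zhang \cite{Zha} in passing to Fourier--Jacobi coefficients, and we then apply \cite{BR}. This method needs singular Fourier coefficients, and $\CH^k(\Gamma)$ does not come with any. We obtain them by proving that multiplication by the Euler class lifts to the groups $A^k$.

For Theorem \ref{thm:dim} we first show that $A^k=\CH^k(\Gamma)$ when $s=1$ and $k\leq r-2$. When $k=r/2\geq7$, we show that every equivariant map from the Weil representation to Siegel cusp forms, invariant under the level of $\Gamma$, defines a functional on $A^k$. For infinitely many primes $p$, the substitution $\tau\mapsto p\tau$ turns one such map into a new one, which is twisted by a character of the spinor norm. Such twists are familiar from the work of Waldspurger \cite{Wal}. They are trivial on the spin group, so all the resulting functionals live on the same $\Gamma$.

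\subsection*{Outlook}

We do not determine all $(r,s,k)$ for which $\CH^k(\Gamma)$ is finite dimensional. In particular, Gehrmann's question has a variant for anisotropic spaces, and we do not settle this variant for signature $(3,1)$ and $k=2$. The bound $k\geq7$ comes from working in the stable range of the theta correspondence, and we do not expect it to be optimal.

\subsection{Notation}

For $x\in V^k$ we put $Q(x)=\frac12((x_i,x_j))_{i,j}$, and we write $q^T=e^{2\pi i\tr(T\tau)}$. A \emph{frame} is a tuple $x$ with $Q(x)>0$, and $P_k$ is the set of positive definite subspaces of $V$ of dimension $k$. We write $\A$ for the finite adeles, $\Sc$ for Schwartz spaces, and $\Ind$ for induction with finite support. The Weil representation of $\Mp_{2k}(\Z)$ on $\C[(L^\#/L)^k]$ is denoted $\rho_L$, and $\ee_x$ is the basis vector given by the coset of $x$.

\section{Special cycles}

\subsection{Symmetric spaces}

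Let $\D$ be the space of negative definite $s$-planes in $V_\R$, and let $G^0$ be the identity component of $\SO(V_\R)$. We give the tautological bundle $E\to\D$ the metric $-Q$ and an orientation. Both are preserved by $G^0$. A vector $x\in V$ defines a section $s_x$ of $E$ by orthogonal projection, and a tuple $x\in V^k$ defines a section $s_x$ of $E^k$.

Let $x$ be a frame with span $U$. Then $s_x$ vanishes transversally along the symmetric space $\D_U$ of $U^\perp$, and so it coorients $\D_U$. Replacing $x$ by $xa$, with $a\in\GL_k(\Q)$, multiplies the coorientation by $\sgn(\det a)^s$.

Restriction to a subgroup of finite index is injective on $\CH^k$, since corestriction gives a left inverse up to a scalar. So from now on $\Gamma\subset G^0$ is neat. The stabilizer $\Gamma_U$ then fixes $U$ pointwise. Moreover $\Gamma$ has a finite classifying space, so its cohomology commutes with direct sums and with $\otimes\,\C$.

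\subsection{Cohomology classes}

Choose a finite simplicial complex with a homotopy equivalence to $\Gamma\backslash\D$ which is smooth on simplices and transverse to the image of $\D_U$. On lifted simplices $\delta$ of dimension $ks$, the intersection numbers define an equivariant cocycle
\begin{equation}\label{eq:coc}
\delta\longmapsto\sum_{\gamma\in\Gamma/\Gamma_U}(\delta\cdot\D_{\gamma U})\,\Delta_{\gamma U},
\end{equation}
where $\D_{\gamma U}$ is cooriented by $\gamma x$. Let $D(x)\in H^{ks}(\Gamma,Z^k_{\mathrm{rq}}\otimes\C)$ be its class. Up to an overall sign, this is the class attached to the orbit $\Gamma x$ in \cite[\S4.2]{Geh}. The class $D(T,h)$ is the sum of the $D(x)$ over the finitely many orbits of $x\in h+L^k$ with $Q(x)=T$.

\subsection{Orbits of frames}

For a compact open subgroup $K\subset\Spin(V)(\A)$, let $\Gamma_K\subset G^0$ be the image of $\Spin(V)(\Q)\cap K$. Every congruence subgroup contains a neat $\Gamma_K$ with $K=\prod_\ell K_\ell$. Let $\Omega_T$ be the variety of $x\in V^k$ with $Q(x)=T$.

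\begin{lemma}\label{lem:orb}
Let $T>0$, $k<r$ and $k\leq n-3$. Then the $K$-orbits on $\Omega_T(\A)$ are open, and the map $\Gamma_K\backslash\Omega_T(\Q)\to K\backslash\Omega_T(\A)$ is bijective.
\end{lemma}
\begin{proof}
By Hasse--Minkowski we may assume that there is $x\in\Omega_T(\Q)$. Let $U$ be its span. The space $U^\perp$ is indefinite of dimension at least $3$, so its spinor norm is surjective over $\Q$ and over every $\Q_\ell$. By Witt's theorem, $\Spin(V)$ is therefore transitive on $\Omega_T$ over these fields, with stabilizer $\Spin(U^\perp)$. The same holds over $\Z_\ell$ for almost all $\ell$, so the adelic orbit map is surjective and open. Strong approximation for $\Spin(V)$ now gives surjectivity, and strong approximation for $\Spin(U^\perp)$ gives injectivity.
\end{proof}

\section{Special forms}

\subsection{Thom forms}

For a $\C[\Gamma]$-module $N$, we compute $H^*(\Gamma,N)$ by invariant forms on $\D$ which locally take values in a finite dimensional subspace of $N$. Fix a $G^0$-invariant Thom form $\Phi$ on $E$ with support in the unit disc bundle \cite{MQ}, and let $\Psi$ be its contraction with the radial vector field. For $x\in V$ put $\varphi(x)=s_x^*\Phi$ and $\psi(x)=s_x^*\Psi$. Cartan's formula gives
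\begin{equation}\label{eq:tra}
t\frac{d}{dt}\varphi(tx)=d\psi(tx).
\end{equation}
For tuples we put $\varphi(x)=\varphi(x_1)\wedge\dots\wedge\varphi(x_k)$. The form $\varphi(0)$ represents the Euler class $e\in H^s(\Gamma,\C)$ of $E$, which is zero if $s$ is odd. A Gaussian Thom form would give the Kudla--Millson forms \cite{Bra}. For their transgression and restriction in signature $(r,1)$, see \cite[\S3]{Chr}.

Let $O\subset V^k$ be a $\Gamma$-stable subset of a lattice on which the $Q(x_i)$ are bounded above. If $z\in\D$ lies in the support of $\varphi(tx)$ for some $t\geq1$, then the majorant of $Q$ at $z$ is bounded on the $x_i$. Hence sums of such forms over $O$ are locally finite, uniformly in $t\geq1$.

\begin{lemma}\label{lem:for}
\begin{enumerate}[label=(\alph*),font=\upshape]
\item For a frame $x$ with span $U$, the form $\sum_{\gamma\in\Gamma/\Gamma_U}\varphi(\gamma x)\otimes\Delta_{\gamma U}$ represents $D(x)$.
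\item If $O\subset V$ consists of non-zero vectors with $Q\leq0$, and $a:O\to\C$ is invariant, then $\sum_{y\in O}a(y)\varphi(y)$ is zero in $H^s(\Gamma,\C)$.
\item If $y'$ is the projection of $y$ to $U^\perp$, then $\varphi(y)$ and $\varphi(y')$ agree on $\D_U$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a): By \eqref{eq:tra} we may replace $x$ by $tx$. There are finitely many orbits of simplices. So for large $t$ the support of each $\varphi(t\gamma x)$ misses the $(ks-1)$-skeleton, and integration gives exactly \eqref{eq:coc}.

(b): The sections $s_y$ have no zeros, so on a compact set all $\varphi(ty)$ and $\psi(ty)$ vanish for large $t$. By \eqref{eq:tra}, the form $-\int_1^\infty\sum_y a(y)\psi(ty)\,dt/t$ is an invariant primitive.

(c): The sections $s_y$ and $s_{y'}$ agree on $\D_U$.
\end{proof}

Let $w$ be a frame with span $W\in P_j$, and let $N$ be a $\C[\Gamma_W]$-module. We obtain a Gysin map, natural in $N$, by
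\begin{equation}\label{eq:gys}
w_*:H^i(\Gamma_W,N)\to H^{i+js}(\Gamma,\Ind_{\Gamma_W}^\Gamma N),\qquad
\omega\mapsto\sum_{\gamma\in\Gamma/\Gamma_W}\gamma\big(\varphi(w)\wedge\omega\big).
\end{equation}

\subsection{Divisors}

Suppose that $j<\min(r,n-2)$. For a positive vector $y\in W^\perp$, let $c_W(y)\in H^s(\Gamma_W,\C)$ be the class of $\sum_{y_1\in\Gamma_Wy}\varphi(y_1)$. We use the main theorem of Kudla and Millson in genus one, applied to $W^\perp$.

\begin{theorem}[\cite{KM}]\label{thm:km}
Let $L'\subset W^\perp$ be an even lattice such that $\Gamma_W$ preserves $L'$ and acts trivially on $L'^\#/L'$. Then
\[
\Theta_{L'}(\tau)=e\,\ee_0+\sum_{y\in\Gamma_W\backslash L'^\#,\ Q(y)>0}c_W(y)\,q^{Q(y)}\,\ee_y
\]
is a holomorphic modular form of weight $(n-j)/2$ and type $\rho_{L'}$ with values in $H^s(\Gamma_W,\C)$.
\end{theorem}

In particular $e$ lies in the span of the classes $c_W(y)$. Indeed, a functional that kills these classes sends the $\ee_0$-component of $\Theta_{L'}$ to a constant, and a constant form of positive weight is zero. For this deduction it is enough that $\Gamma_W$ preserves $L'$, since modularity of that component can be checked on a subgroup of finite index.

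\subsection{Relations}

Let $F^k$ be the complex vector space generated by symbols $[x]$, for frames $x\in V^k$, subject to
\[
[\gamma xa]=\sgn(\det a)^s[x],\qquad \gamma\in\Gamma,\ a\in\GL_k(\Q).
\]
It has a basis indexed by $\Gamma\backslash P_k$. Let $A^k$ be the quotient of $F^k$ by the elements
\begin{equation}\label{eq:rel}
\sum_ia_i[w,y_i]\qquad\text{with}\qquad\sum_ia_i\,c_W(y_i)=0 .
\end{equation}
Here $w$ is a frame with span $W\in P_{k-1}$, and the $y_i\in W^\perp$ are positive. We put $A^0=\C$. For any class $c=\sum a_ic_W(y_i)$, the element $w\cdot c:=\sum a_i[w,y_i]\in A^k$ is thus well defined.

\begin{proposition}\label{prp:map}
The assignment $[x]\mapsto D(x)$ induces a linear map $A^k\to\CH^k(\Gamma)$.
\end{proposition}
\begin{proof}
Consider a relation \eqref{eq:rel}. Let $N$ be the span of the $\Delta_U$ with $U\in P_k$ and $U\supset W$, and let $N^0\subset N$ be the subspace of weight zero. The form
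\[
\omega=\sum_ia_i\sum_{y\in\Gamma_Wy_i}\varphi(y)\otimes\Delta_{W+\Q y}
\]
defines a class in $H^s(\Gamma_W,N)$ of weight zero, so it comes from $H^s(\Gamma_W,N^0)$.

As in \cite[\S3.2]{Geh}, neatness lets us choose generators $v_U$ of the lines $U\cap W^\perp$ which are permuted by $\Gamma_W$. Then
\[
\sum n_U\Delta_U\longmapsto\prod(v_U,\cdot)^{n_U}\in\Q(\Delta_W)^\times
\]
extends to an equivariant section $N^0\to R^k_{\mathrm{rq}}\otimes\C$ of the divisor map. By naturality of \eqref{eq:gys}, the image of $w_*\omega$ in $H^{ks}(\Gamma,Z^k_{\mathrm{rq}}\otimes\C)$ is a divisor. By Lemma \ref{lem:for}(a) this image is $\sum a_iD(w,y_i)$.
\end{proof}

\subsection{The Euler class}

In this subsection $s$ is even. Orientations then play no role, and we write $[U]$ and $W\cdot c$ instead of $[x]$ and $w\cdot c$.

\begin{proposition}\label{prp:eul}
For $0\leq j<\min(r,n-2)$, the rule $[A]\mapsto A\cdot e$ defines a linear map $\mathbf e:A^j\to A^{j+1}$.
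\end{proposition}
\begin{proof}
We may assume that $j\geq1$. Fix $W\in P_{j-1}$. By a divisor on $W$ we mean a $\Gamma_W$-invariant function $a$ on $\{B\in P_j:B\supset W\}$ supported on finitely many orbits. Choose generators $v_B$ of the lines $B\cap W^\perp$ equivariantly. The form $\sum_Ba(B)\varphi(v_B)$ defines a class $\cl(a)\in H^s(\Gamma_W,\C)$.

For $A\in P_j$ containing $W$, define a function on the $U\in P_{j+1}$ containing $A$ by
\[
a_A(U)=\sum_{B:\,A+B=U}a(B).
\]
The $v_B$ with $a(B)\neq0$ lie in a lattice and have bounded norm. Hence the sum is finite and $a_A$ is a divisor on $A$. We claim that
\begin{equation}\label{eq:res}
\cl(a)|_{\Gamma_A}=\cl(a_A)+a(A)\,e .
\end{equation}
To see this, restrict the form to $\D_A$ and replace each $v_B$ by its projection to $A^\perp$, using Lemma \ref{lem:for}(c). The projection is zero only for $B=A$, which gives $a(A)e$. The positive projections give $\cl(a_A)$ by Lemma \ref{lem:for}(a), and the remaining ones contribute nothing by Lemma \ref{lem:for}(b).

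Now suppose that $\cl(a)=0$, and choose a divisor $b$ on $W$ with $\cl(b)=e$. Consider the finite sum $\sum a(A)b(B)[A+B]$ over the $\Gamma_W$-orbits of pairs $(A,B)$ with $A+B\in P_{j+1}$. We can sum over either member first. Since $\Gamma_{A+B}$ fixes both $A$ and $B$, this gives
\[
\sum_Aa(A)\,A\cdot\cl(b_A)=\sum_Bb(B)\,B\cdot\cl(a_B),
\]
where both sums run over $\Gamma_W$-orbits. By \eqref{eq:res} we have $\cl(b_A)=(1-b(A))e$ and $\cl(a_B)=-a(B)e$. The terms containing both $a$ and $b$ cancel, and we are left with $\sum_Aa(A)\,A\cdot e=0$. Thus the rule kills the relations \eqref{eq:rel}.
\end{proof}

\section{Modularity}

\subsection{Fourier--Jacobi series}

We assume that $\Gamma$ preserves $L$ and acts trivially on $L^\#/L$. For an arbitrary tuple $x\in V^k$ with span $U$, define $\{x\}\in A^k$ by
\[
\{x\}=\begin{cases}
[x]&\text{if $x$ is a frame,}\\
\mathbf e^{k-j}[U]&\text{if $s$ is even and $U\in P_j$ with $j<k$,}\\
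0&\text{otherwise.}
\end{cases}
\]
Then $\{xa\}=\{x\}$ for $a\in\SL_k(\Q)$. Every coefficient of the formal series
\[
\Theta(\tau)=\sum_{x\in\Gamma\backslash(L^\#)^k}\{x\}\,q^{Q(x)}\,\ee_x
\]
is a finite sum. By Proposition \ref{prp:map}, the following statement implies Theorem \ref{thm:mod}.

\begin{theorem}\label{thm:uni}
For every linear functional $\lambda$ on $A^k$, the series $\lambda(\Theta)$ is a holomorphic Siegel modular form of genus $k$, weight $n/2$ and type $\rho_L$.
\end{theorem}

For $k=1$ this is Theorem \ref{thm:km}. For $k\geq2$ we use the main theorem of \cite{BR} in cogenus $k-1$. It states that a formal series $\sum_{T\geq0}c(T)q^T$ is the Fourier expansion of a holomorphic Siegel modular form of weight $n/2$ and type $\rho_L$, provided that
\begin{enumerate}[label=(\roman*)]
\item it formally satisfies the transformation law for the preimage of $\GL_k(\Z)$ in $\Mp_{2k}(\Z)$;
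\item for every $T_1\in\Sym_{k-1}(\Q)$, the sum over the $T$ with upper left block $T_1$ is a holomorphic Jacobi form of genus one and index $T_1$, of the same weight and type.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:uni}]
The formal transformation laws for $\SL_k(\Z)$ and for integral translations hold by construction. They include those for the Heisenberg part of the Jacobi group. Moreover $\GL_k(\Z)$ is generated by $\SL_k(\Z)$ and $\operatorname{diag}(1,\dots,1,-1)$, and the latter is the element $-1$ of the copy of $\SL_2(\Z)$ in the Jacobi group. It is therefore enough to show that each Fourier--Jacobi coefficient converges and transforms correctly under $\Mp_2(\Z)$.

The coefficient of index $T_1$ is a finite sum $\sum_w\ee_w\otimes\lambda(J_w)$. Here $w$ runs over the orbits of tuples in $(L^\#)^{k-1}$ with $Q(w)=T_1$ and positive definite span $W$, and
\[
J_w(\tau,z)=\sum_{y\in\Gamma_W\backslash L^\#}\{w,y\}\,q^{Q(y)}\exp(2\pi i(wz,y))\,\ee_y,\qquad z\in\C^{k-1}.
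\]
Fix $w$ and put $j=\dim W$, $L''=L\cap W$ and $L'=L\cap W^\perp$. The lattice $L'^\#$ is the projection of $L^\#$, so $\Gamma_W$ acts trivially on $L'^\#/L'$. The element $\{w,y\}$ depends only on the projection of $y$ to $W^\perp$. Hence $J_w$ is the image of
\[
\Big(\sum_{y\in L''^\#}q^{Q(y)}\exp(2\pi i(wz,y))\,\ee_y\Big)\otimes
\Big(\sum_{y\in\Gamma_W\backslash L'^\#}\{w,y\}\,q^{Q(y)}\,\ee_y\Big)
\]
under the map which sends $\ee_y$ to $\ee_y$ for $y\in L^\#$ and to $0$ otherwise. This map intertwines $\rho_{L''}\otimes\rho_{L'}$ with $\rho_L$.

The first factor is a Jacobi theta series of weight $j/2$, index $T_1$ and type $\rho_{L''}$. The second factor is $w\cdot\Theta_{L'}$ if $j=k-1$. If $j<k-1$, it is $\mathbf e^{k-1-j}(W\cdot\Theta_{L'})$ for even $s$ and zero for odd $s$. By Theorem \ref{thm:km} and Proposition \ref{prp:eul}, it is in all cases a modular form of weight $(n-j)/2$ and type $\rho_{L'}$.
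\end{proof}

\subsection{Finite generation}

Spaces of modular forms are finite dimensional, so the coefficients of $\Theta$ span a finite dimensional space. In small codimension one such series accounts for all connected cycles.

\begin{proposition}\label{prp:fin}
Let $n\geq2k+2$ and $k<r$, and let $\Gamma=\Gamma_K$ be neat with $K=\prod_\ell K_\ell$. Then the classes $D(x)$ span a finite dimensional subspace of $\CH^k(\Gamma)$.
\end{proposition}
\begin{proof}
Fix a $K$-stable even lattice $\Lambda$, and call $x\in\Lambda^k$ primitive if it is a basis of a direct summand. We claim that there is an integer $M$ such that primitive frames $x,x'$ with $Q(x)=Q(x')$ and $x\equiv x'\bmod M\Lambda$ lie in the same $\Gamma$-orbit. By Lemma \ref{lem:orb} it suffices to show that $x'\in K_\ell x$ for all $\ell$.

Suppose that $\ell$ is odd, $\Lambda_\ell$ is unimodular and $K_\ell=\Spin(\Lambda_\ell)$. Witt's theorem over $\Z_\ell$ gives $g\in\OO(\Lambda_\ell)$ with $gx=x'$. Modulo $\ell$, the orthogonal complement of $x$ has dimension $n-k$ and a radical of dimension at most $k$. So the complement contains a unimodular plane. The orthogonal group of this plane realizes all pairs consisting of a determinant and a unit spinor norm, and we use it to move $g$ into the image of $K_\ell$.

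For each of the finitely many other $\ell$, let $C\subset\Lambda_\ell^k$ be the compact open set of primitive tuples. The map $Q:C\to\Sym_k(\Q_\ell)$ is a submersion, and the kernel of its derivative at $x$ is $\mathfrak{so}(V_\ell)x$. Hence $(g,x)\mapsto(x,gx)$ is a submersion from $K_\ell\times C$ to the fibre product of $C$ with itself over $\Sym_k(\Q_\ell)$. Its image is a neighbourhood of the diagonal, and by compactness it contains all pairs that are congruent modulo some fixed power of $\ell$. This proves the claim.

Put $L=M\Lambda$ and pass to a subgroup of finite index that acts trivially on $L^\#/L$. For $h\in(\Lambda/L)^k$, let $D^{\mathrm{pr}}(T,h)$ be the part of $D(T,h)$ coming from primitive frames. Every $U\in P_k$ has a primitive basis, so by the claim each of the original classes $D(x)$ restricts, up to sign, to a sum of classes $D^{\mathrm{pr}}(T,h)$. Every frame in $\Lambda^k$ is $x'a$ with $x'$ primitive and $a$ integral of positive determinant, and $a$ is unique up to $\SL_k(\Z)$. Hence $D(T,h)-D^{\mathrm{pr}}(T,h)$ is a sum of classes $D^{\mathrm{pr}}(T',h')$ with $\det T'<\det T$. By induction, all $D^{\mathrm{pr}}(T,h)$ lie in the image of the span of the coefficients of $\Theta$.
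\end{proof}

\section{Hyperbolic manifolds}

From now on $s=1$, so $\D$ is hyperbolic $r$-space. The aim of this section is the following presentation. Together with Proposition \ref{prp:fin} it proves Theorem \ref{thm:dim}(a).

\begin{theorem}\label{thm:pre}
If $k\leq r-2$, then $A^k\to\CH^k(\Gamma)$ is an isomorphism.
\end{theorem}

\subsection{Cusps}

Let $\D^\circ$ be the complement in $\D$ of an invariant family of small disjoint open horoballs, one at each rational isotropic line. For $W\in P_j$ put $\D_W^\circ=\D_W\cap\D^\circ$.

\begin{lemma}\label{lem:gys}
The Gysin map \eqref{eq:gys} is an isomorphism if $i+j\leq r-2$.
\end{lemma}
\begin{proof}
The non-zero projections to $W$ of the vectors of a lattice are bounded away from zero. So we may take the horoballs so small that those not centred in $W^\perp$ miss $\D_W$. An element of $\Gamma_W$ preserving such a horoball fixes the nearest point of $\D_W$, and hence is trivial.

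By Poincar\'e--Lefschetz duality and Shapiro's lemma, \eqref{eq:gys} is up to sign the map
\[
H_{r-i-j}(\Gamma_W\backslash\D_W^\circ,\partial;N)\to H_{r-i-j}(\Gamma_W\backslash\D^\circ,\partial;N)
\]
induced by inclusion. The inclusion is a homotopy equivalence of total spaces, and also on each boundary component that it meets. The other boundary components are contractible, so they do not affect degrees at least $2$.
\end{proof}

\begin{l}\end{l}%
\begin{lemma}\label{lem:div}
Let $W\in P_{k-1}$ with $k\leq r-2$. Let $B$ be a prime divisor on $\Delta_W$ with stabilizer $H\subset\Gamma_W$. If $B$ is not of the form $\Delta_U$ with $U\in P_k$, then $H^1(\Gamma_W,\C[\Gamma_W/H])=0$.
\end{lemma}
\begin{proof}
Put $d=\dim\D_W\geq3$. The group in question is $H_{d-1}(H\backslash\D_W^\circ,\partial;\C)$. If $H$ is parabolic, then one boundary component is a homotopy equivalence and the others are contractible, so the group vanishes.

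Otherwise let $\D'$ be a minimal $H$-stable totally geodesic subspace. The Zariski closure of $H$ is a proper subgroup, because it preserves $B$. If $\dim\D'\geq2$, this closure contains the special orthogonal group of $\D'$ \cite{CG}. Hence $\D'\neq\D_W$.

Suppose that $\D'$ is a hyperplane, with normal vector $y$. The line through $y$ is the fixed space of a subgroup of index at most $2$ in $H$, so it is rational. The only $\SO(y^\perp)$-stable prime divisor on $\Delta_W$ is $\Delta_{W+\Q y}$, and this case is excluded.

So $\dim\D'\leq d-2$. Then $H$ has cohomological dimension at most $d-2$, and its cusp stabilizers have dimension at most $d-3$. The exact sequence of the pair gives the vanishing.
\end{proof}

\subsection{Proof of Theorem \ref{thm:pre}}

Lemma \ref{lem:gys} with $(i,j)=(0,k)$ identifies $H^k(\Gamma,Z^k_{\mathrm{rq}}\otimes\C)$ with $F^k$. It also shows that
\begin{equation}\label{eq:inf}
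H^k(\Gamma,\C[\Gamma/H])=0\qquad\text{if $U\in P_k$ and $H\subset\Gamma_U$ has infinite index.}
\end{equation}
The $\Delta_U$ are geometrically irreducible, so there is an equivariant projection $\pr$ from all cycles of codimension $k$ onto $Z^k_{\mathrm{rq}}$. It suffices to show that $\pr\circ\dv$ maps $H^k(\Gamma,R^k\otimes\C)$ into the span of the relations \eqref{eq:rel}.

The module $R^k$ is a direct sum of modules $\Ind_H^\Gamma\Q(Y)^\times$, where $H$ is the stabilizer of $Y$. On such a summand, $\pr\circ\dv$ factors through a direct sum of modules $\Z[\Gamma/(H\cap\Gamma_U)]$ with $\Delta_U\subset Y$. By \eqref{eq:inf} we may assume that $H\cap\Gamma_U$ has finite index in $\Gamma_U$ for one such $U$. By the Borel density theorem, $Y$ is then stable under $\SO(U^\perp)$.

Over $\C$, this group fixes the quadric of $U$ pointwise and is transitive on $\Delta_U$. Its other orbits on $Q_V$ have dimension $n-k-1=\dim Y$, and their closures are the quadrics of the spaces $U^\perp_\C\oplus\C u$ with $0\neq u\in U_\C$. Each geometric component of $Y$ contains $\Delta_U$, so it is one of these closures. There are two cases.

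Suppose first that $Y$ has several geometric components. Then $U^\perp$ is the intersection of their linear spans, and so $H=\Gamma_U$. By Lemma \ref{lem:gys}, every class comes from an $H$-invariant element of $\Q(Y)^\times\otimes\C$. On each geometric component, the divisor of this element is $\SO(U^\perp)$-invariant, and hence is a multiple of $\Delta_U$. It has degree zero, so it vanishes.

Suppose next that $Y$ is geometrically irreducible. Then $u$ may be taken rational, so $Y=\Delta_W$ with $W\in P_{k-1}$, and $H=\Gamma_W$. By Lemma \ref{lem:gys}, every class is $w_*\alpha$ with $\alpha\in H^1(\Gamma_W,\Q(Y)^\times\otimes\C)$. By Lemma \ref{lem:div}, and Lemma \ref{lem:gys} applied to $W^\perp$, the class $\dv\alpha$ is a linear combination, with coefficients $a_i$, of the classes \eqref{eq:coc} of positive vectors $y_i\in W^\perp$. Principal divisors have degree zero, so $\sum a_ic_W(y_i)=0$. Hence $\dv(w_*\alpha)=\sum a_i[w,y_i]$ is one of the relations. \qed

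\section{Spinor twists}

Let $S^{(k)}_\kappa$ be the space of holomorphic Siegel cusp forms of genus $k$ and weight $\kappa$ of all congruence levels. The slash action makes it an admissible unitary representation of $\Mp_{2k}(\A)$. We normalize the Weil representations so that, for positive definite spaces, the formation of theta series is equivariant. Applied to all lattices, Theorem \ref{thm:km} then says that the Kudla--Millson series is equivariant as well.

\subsection{A local lemma}

Irreducibility of theta lifts in the stable range goes back to the methods of Li \cite{Li89}; compare \cite{LM}. We need it for the spin group.

\begin{lemma}\label{lem:loc}
Let $V'$ be a quadratic space over $\Q_\ell$ of dimension $m\geq7$. Let $\sigma$ be an irreducible unitary representation of $\Mp_2(\Q_\ell)$, which is genuine if and only if $m$ is odd. Then the space of coinvariants
\[
\Pi(\sigma)=(\Sc(V')\otimes\sigma^\vee)_{\Mp_2}
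\]
is an irreducible representation of $G=\Spin(V')(\Q_\ell)$, and it determines $\sigma$.
\end{lemma}
\begin{proof}
Write $V'=I\oplus V_1\oplus I^*$, with $I$ an isotropic plane. The unipotent radical $N$ of the stabilizer of $I$ is a Heisenberg group with centre $Z=\wedge^2I$. In the mixed model, the Weil representation consists of Schwartz functions on $M_2(\Q_\ell)$ with values in $\Sc(V_1)$, and $Z$ acts on the value at $\xi$ through the additive character scaled by $\det\xi$.

So for a non-trivial character $\chi$ of $Z$, the twisted Jacquet module consists of functions on a level set of $\det$. The group $\SL_2$ acts simply transitively on this set, and therefore
\[
\Pi(\sigma)_{Z,\chi}\cong\sigma^\vee\otimes\Sc(V_1).
\]
Here $N$ acts by the Schr\"odinger representation on the second factor, and $\SL(I)$ acts diagonally. This module is irreducible under $\SL(I)\ltimes N\subset G$, and it determines $\sigma$.

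The spinor norm of $V_1$ is surjective, so all $\chi\neq1$ are conjugate under $G$. Hence, for any submodule of $\Pi(\sigma)$, the group $Z$ acts trivially either on the submodule or on the quotient. The conjugates of $Z$ generate $G$, so it remains to exclude subquotients with trivial $G$-action.

For this, consider the Jacquet module for the stabilizer of an isotropic line. Kudla's filtration \cite{Ku86} of the Jacquet module of $\Sc(V')$ has two pieces. It shows that the eigenvalues of $t\in\GL_1$ on the unnormalized Jacquet module of $\Pi(\sigma)$ have absolute value $|t|$ or $|t|^{m/2-1+\epsilon}$. Here $\epsilon$ is, up to sign, an exponent of $\sigma$, and $|\epsilon|\leq1$ by unitarity. Taking $t=\ell^2$, which lies in the image of $G$, we see that $1$ is not an eigenvalue.
\end{proof}

\subsection{Relations among divisors}

Let $V'$ have signature $(m-1,1)$ with $m\geq9$. Let $K'\subset\Spin(V')(\A)$ be compact open with $\Gamma'=\Gamma_{K'}$ neat. For a positive vector $y$, write $c(y)\in H^1(\Gamma',\C)$ for its class. A functional $\eta\in H_1(\Gamma',\C)$ gives an equivariant map
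\[
\Theta_\eta:\Sc(V'(\A))^{K'}\to S^{(1)}_{m/2},\qquad
f\mapsto\sum_{y\in\Gamma'\backslash V',\ Q(y)>0}\eta(c(y))\,f(y)\,q^{Q(y)} .
\]
We extend it to all Schwartz functions by averaging over $K'$. As $K'$ and $\eta$ vary, the family of these maps is stable under $\Spin(V')(\Q)$.

\begin{lemma}\label{lem:spa}
The images of the maps $\Theta_\eta$ span $S^{(1)}_{m/2}$.
\end{lemma}
\begin{proof}
Write $V'=\Q\xi\oplus V_0\oplus\Q\xi^*$, with $\xi$ and $\xi^*$ isotropic and $V_0$ positive definite. The map $f\mapsto\bar f$ with $\bar f(y)=\int_{\A}f(y+t\xi)\,dt$ is an equivariant surjection onto $\Sc(V_0(\A))$.

Let $\eta$ be the loop in the cusp $\xi$ given by translation by $v\in V_0$. Far out in the cusp, it meets only those hyperplanes of a given norm which are orthogonal to a vector $y+t\xi$ with $y\in V_0$. It crosses them for $t$ in an interval of signed length $(v,y)$, and this length is a period of $t\mapsto f(y+t\xi)$. Therefore
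\[
\Theta_\eta(f)=\pm\sum_{y\in V_0}\bar f(y)\,(v,y)\,q^{Q(y)} .
\]

We must show that no cuspidal representation $\sigma$ of weight $m/2$ is orthogonal to all of these series. Since $\dim V_0\geq7$, the Rallis inner product formula \cite{Ral}, \cite[\S2]{Li92} expresses the norm of the theta lift of $\sigma$ to $\OO(V_0)$ as an absolutely convergent product of local integrals of matrix coefficients. At a finite place the Witt index is at least $2$, so the local integral is non-zero for some Schwartz function \cite{Li89}. At the real place, the function $(v,y)e^{-2\pi Q(y)}$ generates the holomorphic discrete series of weight $m/2$, so the integral is non-zero by Schur orthogonality. Hence the lift is non-zero.
\end{proof}

\begin{proposition}\label{prp:con}
Let $\mu$ be a $\Gamma'$-invariant function on the positive vectors of $V'$. Suppose that
\[
\Theta_\mu(f)=\sum_{y\in\Gamma'\backslash V',\ Q(y)>0}\mu(y)\,f(y)\,q^{Q(y)}
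\]
defines an equivariant map $\Sc(V'(\A))^{K'}\to S^{(1)}_{m/2}$. If $\sum a_ic(y_i)=0$, then $\sum a_i\mu(y_i)=0$.
\end{proposition}
\begin{proof}
Let $S^\vee$ be the smooth dual of $S^{(1)}_{m/2}$, and put
\[
\mathcal T=\big(\Sc(V'(\A))\otimes S^\vee\big)_{\Mp_2(\A)} .
\]
Every equivariant map $\Sc(V'(\A))\to S^{(1)}_{m/2}$ gives a functional on $\mathcal T$. Let $\mathcal N\subset\mathcal T$ be the common kernel of the $\Theta_\eta$ of all levels. It is stable under $\Spin(V')(\Q)$, and hence under $\Spin(V')(\A)$ by strong approximation.

Decompose $S^\vee=\bigoplus_\sigma\sigma^\vee\otimes M_\sigma$, where the $M_\sigma$ are multiplicity spaces. Then $\mathcal T=\bigoplus_\sigma\Pi(\sigma)\otimes M_\sigma$, where $\Pi(\sigma)$ is the restricted tensor product of the $\Pi(\sigma_\ell)$. By Lemma \ref{lem:loc}, the non-zero $\Pi(\sigma)$ are irreducible and pairwise non-isomorphic. So if $\mathcal N\neq0$, then $\mathcal N$ contains a summand $\Pi(\sigma)\otimes\beta$ with $0\neq\beta\in M_\sigma$. The subspace $\sigma^\vee\otimes\beta$ then annihilates the images of all $\Theta_\eta$, which contradicts Lemma \ref{lem:spa}. Thus $\mathcal N=0$.

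Put $t_i=Q(y_i)$. By Lemma \ref{lem:orb}, we may choose a $K'$-invariant Schwartz function $f_i$ whose restriction to $\Omega_{t_i}(\Q)$ is the indicator function of $\Gamma'y_i$. Let $\beta_i\in S^\vee$ be the projection to the invariants of a compact open subgroup of $\Mp_2(\A)$ fixing $f_i$, followed by the $t_i$th Fourier coefficient. Put $\rho=\sum a_if_i\otimes\beta_i\in\mathcal T$.

For $\eta$ of any level contained in $K'$, the value of $\Theta_\eta$ on $\rho$ is the value of $\eta$ on the pullback of $\sum a_ic(y_i)$. This is zero, so $\rho\in\mathcal N$ and $\rho=0$. The value of $\Theta_\mu$ on $\rho$ is $\sum a_i\mu(y_i)$.
\end{proof}

\subsection{Functionals}

We return to $V$, of signature $(r,1)$, and let $\Gamma=\Gamma_K$ be neat.

\begin{proposition}\label{prp:fun}
Let $k\leq r-7$, and let $\Xi:\Sc(V(\A)^k)^K\to S^{(k)}_{n/2}$ be $\Mp_{2k}(\A)$-equivariant. Then there is a unique functional $\lambda$ on $A^k$ with
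\begin{equation}\label{eq:xi}
\Xi(f)=\sum_{x\in\Gamma\backslash V^k,\ Q(x)>0}\lambda([x])\,f(x)\,q^{Q(x)} .
\end{equation}
\end{proposition}
\begin{proof}
By equivariance under translations, the $T$th coefficient of $\Xi(f)$ depends only on the restriction of $f$ to $\Omega_T(\A)$. By Lemma \ref{lem:orb}, there is thus a unique $\Gamma$-invariant function $\lambda$ on frames which satisfies \eqref{eq:xi}. Equivariance under the Siegel Levi subgroup gives $\lambda(xa)=\lambda(x)$ for rational $a$ with $\det a>0$.

Fix a frame $w$ with span $W\in P_{k-1}$. Put $V'=W^\perp$, which has dimension $m=n-k+1\geq9$, and $K'=K\cap\Spin(V')(\A)$. Then $\Gamma_W=\Gamma_{K'}$. Every $K'$-invariant function $f\in\Sc(V(\A))$ extends uniquely to a $K$-invariant function on $\Omega_{Q(w)}(\A)\times V(\A)$ which is supported over $Kw$ and equals $f$ over $w$. This construction commutes with the action of $\Mp_2(\A)$ in the last variable.

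Extend further to a $K$-invariant Schwartz function on $V(\A)^k$ and apply $\Xi$. Taking the Fourier--Jacobi coefficient of index $Q(w)$ at $z=0$, we find that
\[
f\longmapsto\sum_{y\in\Gamma_W\backslash V}\lambda(w,y)\,f(y)\,q^{Q(y)}
\]
is an equivariant map to modular forms of weight $n/2$. Here we put $\lambda=0$ on tuples that are not frames.

For $f=f''\otimes f'$ with respect to $V=W\oplus V'$, this series equals $\theta(f'')\,\Theta_\mu(f')$, where $\theta(f'')$ is the theta series of $W$ and $\mu(y)=\lambda(w,y)$. The map $\theta$ is equivariant, and the series $\theta(f'')$ have no common zero on the upper half-plane. Hence $\Theta_\mu$ is an equivariant map to holomorphic functions that are modular of weight $m/2$. All translates of its values have only positive exponents, so these values are cusp forms.

By Proposition \ref{prp:con}, $\lambda$ kills the relations \eqref{eq:rel}. Since $c_W(y)+c_W(-y)=0$, this includes $\lambda(w,-y)=-\lambda(w,y)$. So $\lambda(xa)=\sgn(\det a)\lambda(x)$ for all $a$, and $\lambda$ descends to $A^k$.
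\end{proof}

\subsection{Proof of Theorem \ref{thm:dim}(b)}

Let $r=2k$ with $k\geq7$, so that $n=2k+1$ and $k\leq r-7$. By Theorem \ref{thm:pre} and Proposition \ref{prp:fun}, it suffices to find one $K$ which admits infinitely many linearly independent maps $\Xi$. The statement for subgroups of finite index then follows from the injectivity of restriction.

Write $V=\Q\xi\oplus V_0\oplus\Q\xi^*$ and define $\bar f$ as before, now integrating in all $k$ variables. For independent vectors $v_1,\dots,v_k\in V_0$, the polynomial $\det((v_i,x_j))$ is pluriharmonic. Hence
\[
f\longmapsto\sum_{x\in V_0^k}\bar f(x)\det((v_i,x_j))\,q^{Q(x)}
\]
is a non-zero equivariant map $\Sc(V(\A)^k)\to S^{(k)}_{n/2}$. Choose an irreducible constituent $\sigma=\bigotimes_\ell\sigma_\ell$ of its image. Each $\sigma_\ell$ then has a non-zero theta lift to $\SO(V_\ell)$.

Fix an even lattice $\Lambda\subset V$. Fix also a finite set of primes $\Sigma$ containing $2$, such that $\Lambda_\ell$ is unimodular and $\sigma_\ell$ is unramified for $\ell\notin\Sigma$. For $\ell\notin\Sigma$ put $K_\ell=\Spin(\Lambda_\ell)$. For $\ell\in\Sigma$, choose $K_\ell$ so small that there is a non-zero $K_\ell$-invariant equivariant map $\Sc(V_\ell^k)\to\sigma_\ell$, and so that $\Gamma_K$ is neat.

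Let $p\notin\Sigma$ be a prime which is a square in $\Q_\ell$ for all $\ell\in\Sigma$. There are infinitely many such primes. The space
\[
\sigma^{(p)}=\{g(p\tau):g\in\sigma\}\subset S^{(k)}_{n/2}
\]
is isomorphic to the conjugate of $\sigma$ by a symplectic similitude with multiplier $p$. For $\ell\in\Sigma$ this automorphism is inner, so $\sigma^{(p)}_\ell\cong\sigma_\ell$.

For $\ell\notin\Sigma$ we use the following results.
\begin{itemize}
\item The theta correspondence matches unramified representations. Moreover, the $\OO(\Lambda_\ell)$-invariants in $\Sc(V_\ell^k)$ are generated under $\Mp_{2k}(\Q_\ell)$ by the indicator function of $\Lambda_\ell^k$ (Howe; see \cite[Chapter 5]{MVW}).
\item The theta correspondence is a bijection between the irreducible genuine representations of $\Mp_{2k}(\Q_\ell)$ and the irreducible representations of the two groups $\SO(2k+1)$ of given discriminant. This bijection respects tempered parabolic induction and Langlands quotients \cite[Theorems 1.1 and 1.3]{GS}.
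\end{itemize}

Thus $\sigma_\ell$ corresponds to the spherical Langlands quotient $\pi_\ell=J(\mu_1,\dots,\mu_k)$ for some unramified characters $\mu_i$, and $\sigma_\ell$ is the metaplectic Langlands quotient with the same data. Conjugation by the similitude multiplies each $\mu_i$ by the Hilbert symbol $\chi_p=(p,\cdot)_\ell$. So $\sigma^{(p)}_\ell$ corresponds to
\[
J(\mu_1\chi_p,\dots,\mu_k\chi_p)=\pi_\ell\otimes(\chi_p\circ\sn),
\]
where $\sn$ is the spinor norm. Pairing with the spherical vector of $\pi_\ell^\vee$ gives a non-zero equivariant map $\Sc(V_\ell^k)\to\sigma^{(p)}_\ell$, which transforms under $\SO(\Lambda_\ell)$ by $\chi_p\circ\sn$. In particular, this map is $K_\ell$-invariant.

For $\ell\neq p$ the character $\chi_p\circ\sn$ is trivial on $\SO(\Lambda_\ell)$. Since $n>2k$, every element of $V_\ell^k$ is fixed by a reflection in $\OO(\Lambda_\ell)$, so the map is even $\OO(\Lambda_\ell)$-invariant. It is therefore non-zero on the indicator function of $\Lambda_\ell^k$. We can thus form the restricted tensor product of the local maps, and we obtain a non-zero $K$-invariant equivariant map
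\[
\Xi_p:\Sc(V(\A)^k)\to\sigma^{(p)}\subset S^{(k)}_{n/2}.
\]
For $\ell\notin\Sigma$, it transforms under $\SO(\Lambda_\ell)$ by a character which is non-trivial exactly when $\ell=p$. Hence the maps $\Xi_p$ are linearly independent. Being $K$-invariant, they remain independent on $\Sc(V(\A)^k)^K$. \qed

\end{document}
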